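\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gr}{gr}

\title{Higher order dual defects of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

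\begin{document}

\begin{abstract}
Dickenstein and Piene characterized the $k$-selfdual toric varieties, that is,
those whose $k$-th dual variety is nondegenerate and of the least possible
dimension. We extend their theorem to all dimensions of the $k$-th dual. Every
defect comes from a Cayley partition of order $k$, and is given by a
combinatorial formula which for $k=1$ is that of Furukawa and Ito. For $k\ge2$
the literal analogue of their formula holds exactly up to dimension four. We also
describe the general higher contact loci and classify the toric varieties of
maximal defect.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero, with a
fixed integer $k\ge1$. The $k$-th dual $X^{(k)}$ of an $n$-dimensional variety
$X\subset\bP^N$ is the closure of the set of hyperplanes that contain the $k$-th
osculating space at a general point \cite{P83}. If this osculating space has
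codimension $c_k>0$, then $\dim X^{(k)}\le n+c_k-1$.

\begin{definition}
The \emph{$k$-th defect} of $X$ is $\delta_k=n+c_k-1-\dim X^{(k)}$. We call $X$
\emph{$k$-defective} if $\delta_k>0$.
\end{definition}

We study this number for the toric variety $X_\A$ of a finite set
$\A\subset\Z^n$, assuming neither smoothness nor normality. One may suppose that
$\A$ is \emph{$k$nap}, which means that $X_\A^{(k)}$ is nondegenerate
(Remark~\ref{rem:knap}). Then $\dim X_\A^{(k)}\ge n$. Extending \cite{BDR11},
Dickenstein and Piene showed that equality is equivalent to $k$-selfduality, and
characterized it by a Cayley structure on $\A$
\cite[Theorems 2.7 and 3.4]{DP17}. Their theorem thus settles the extreme case
$\delta_k=c_k-1$.

For $k=1$ the other cases are understood as well. Furukawa and Ito \cite{FI21}
proved that $\delta_1=\max(m-q)$. The maximum runs over the Cayley partitions of
$\A$, the number of blocks is $m+1$, and $q$ is the number of dimensions that must
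be projected away to obtain a join. Combinatorial treatments are given in
\cite{CD22,Se26}. For $k\ge2$, the dimension of a given $X_\A^{(k)}$ can be
computed tropically \cite{DDP14} (see also \cite{DRS25}). Defectivity has been
settled for rational normal scrolls \cite{PS84}, smooth $k$-jet spanned surfaces
\cite{LM99} and smooth $2$-jet spanned toric threefolds \cite{DDP14}. We know of no
earlier structure theorem for arbitrary $k$-defective configurations. The proof in
\cite{FI21} starts from the linearity of the general contact locus, and the
question of what to expect from higher contact loci is raised in
\cite[\S2]{DDP14}.

In Section~\ref{sec:contact} we introduce Cayley partitions of order $k$, and prove
that the general contact locus always gives rise to one
(Theorem~\ref{thm:contact}). The idea is to enlarge the torus of $X_\A$ so that
the contact loci become linear. Section~\ref{sec:formula} contains our main
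result, Theorem~\ref{thm:main}: for every $k$ and every $k$nap configuration,
\[
\delta_k=\max_\Pi\,\bigl(m(\Pi)-\kappa(\Pi)\bigr).
\]
Here $\Pi$ runs over the admissible Cayley partitions of order $k$, $m(\Pi)$ is
the dimension of the configuration obtained by collapsing the blocks, and
$\kappa(\Pi)$ is read off from a matroid on the set of blocks. The theorems of
Dickenstein--Piene and Furukawa--Ito are special cases.

In Section~\ref{sec:small} we prove that $\delta_k\le n-2$ for $n\ge2$ and classify
the extremal configurations, which include all $k$nap defective threefolds. We
also show that both new ingredients of the formula are needed as soon as
$\dim X_\A^{(k)}=n+1$. A smooth defective threefold need not be Cayley, and in
dimension five $\kappa$ cannot be replaced by $q$. Finally,
Section~\ref{sec:general} shows that for each $k\ge2$, every collapsed
configuration occurs together with every rational matroid without coloops
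(Theorem~\ref{thm:universal}). In this sense the main theorem cannot be refined.

\section{Higher contact loci and torus orbits}\label{sec:contact}

Our goal here is Theorem~\ref{thm:contact}, which attaches a partition of $\A$ to
the general contact locus. We first recall the setting of \cite[\S2]{DP17}.

\subsection{Higher duals as unions of orbits}

A \emph{configuration} of dimension $n$ is a finite set $\A$ that affinely spans
$\Q^n$. We regard it in the affine lattice it generates. Let $\K^\A$ be the
algebra of functions on $\A$, with unit $\one$ and group of units $\bG$. We
identify it with its dual by $\langle u,y\rangle=\sum_a u_ay_a$. The product of
two subspaces means the span of the products of their elements.

Let $R_i\subset\K^\A$ be the space of polynomial functions of degree at most $i$,
and put
\[
L_i(\A)=R_i^\perp,\qquad L=L_k(\A),\qquad c_k=\dim L .
\]
In the notation of \cite{DP17}, $R_k$ and $L$ are the rowspan and the kernel of
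$A^{(k)}$. For $\B\subset\A$ we identify $L_i(\B)$ with the space of vectors in
$L_i(\A)$ supported on $\B$. The configuration $\A$ is \emph{$k$nap} if $L$ meets
$\bG$.

If $U\subset\K^\A$ is a subspace defined over $\Q$, let $T_U\subset\bG$ be the
subtorus with Lie algebra $U$. The dense torus of $X_\A$ is $T_{R_1}/\K^*$, and
the $k$-th osculating space at $t\in T_{R_1}$ is $\bP(tR_k)$. The hyperplane $y$
contains this space if and only if $ty\in L$. Hence the cone over $X_\A^{(k)}$ is
the closure of $T_{R_1}\cdot L$ \cite[Proposition 2.6]{DP17}.

\begin{remark}\label{rem:knap}
Suppose $L\ne0$, and let $\A'\subset\A$ be the support of a general vector of $L$.
Then $L_k(\A')=L$, so $\A'$ is $k$nap and $X_\A^{(k)}=X_{\A'}^{(k)}$ inside a
coordinate subspace. Thus $\delta_k(X_\A)=\delta_k(X_{\A'})+\dim\A-\dim\A'$.
\emph{In the rest of this section and in Section~\ref{sec:formula} we assume that
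$\A$ is $k$nap.}
\end{remark}

For a partition $\Pi=\{\A_1,\dots,\A_r\}$ of $\A$, let $e_j$ be the indicator
function of $\A_j$, and let $E_\Pi\cong\K^r$ be the span of the $e_j$. The unital
subalgebra generated by a set of functions is $E_\Pi$, where two points lie in the
same block when none of the functions separates them.

For a rational subspace $U\ni\one$ and $y\in L\cap\bG$, put
\[
S_U(y)=\{u\in U: uy\in L\},\qquad Z_U(y)=\{t\in T_U: ty\in L\}.
\]

\begin{lemma}\label{lem:generic}
Let $Y$ be the closure of $T_U\cdot L$. There are a dense open set
$L^\circ\subset L\cap\bG$ and a partition $\Pi_U$ of $\A$ such that, for all
$y\in L^\circ$:
\begin{enumerate}
\item[(a)] $Y$ is smooth at $y$ with tangent space $L+Uy$, and $ty\in L^\circ$ for
all $t\in Z_U(y)$;
\item[(b)] $Z_U(y)$ is smooth of pure dimension $\dim S_U(y)=\dim U+c_k-\dim Y$,
and its tangent space at $t$ is $t\,S_U(ty)$;
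\item[(c)] $S_U(y)\subset E_{\Pi_U}$, and if $y$ is general, then $S_U(y)$
generates the algebra $E_{\Pi_U}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplication map $\mu\colon T_U\times L\to Y$ is dominant and
$T_U$-equivariant. By generic smoothness, $\mu$ is smooth over a nonempty smooth
open set $Y^\circ\subset Y\cap\bG$. Replacing $Y^\circ$ by the union of its
translates, we may assume that it is $T_U$-stable. Then $L^\circ=L\cap Y^\circ$ is
nonempty. The differential of $\mu$ at $(\one,y)$ has image $L+Uy$, which gives
(a). The map $t\mapsto(t^{-1},ty)$ identifies the scheme $T_U\cap y^{-1}L$ with
the fibre $\mu^{-1}(y)$, which gives (b).

By (b), the spaces $S_U(y)$ form a vector bundle on the irreducible variety
$L^\circ$. For $a,a'\in\A$, the condition that $u_a=u_{a'}$ for all $u\in S_U(y)$
is therefore closed in $y$. Put $a$ and $a'$ in the same block of $\Pi_U$ when it
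holds on all of $L^\circ$. Then (c) follows.
\end{proof}

For $U=R_1$ we write simply $S(y)$ and $Z(y)$. By (b),
\begin{equation}\label{eq:delta}
\delta_k=\dim S(y)-1\qquad\text{for general }y\in L.
\end{equation}

\begin{definition}
Let $y\in L$ be general. We call $Z(y)/\K^*$ the \emph{contact locus} of $y$. The
closure in $X_\A$ of its component through $\one$ is the \emph{contact variety};
it has dimension $\delta_k$. The partition $\Pi_{R_1}$ is the \emph{contact
partition} of $\A$.
\end{definition}

\subsection{Cayley partitions of higher order}

\begin{definition}\label{def:cayley}
A partition $\Pi=\{\A_1,\dots,\A_r\}$ is \emph{Cayley of order $k$} if, for every
$j$ and every polynomial $Q$ of degree at most $k-1$, some polynomial of degree at
most $k$ agrees with $Q$ on $\A_j$ and vanishes on the other blocks.
\end{definition}

In symbols, $E_\Pi R_{k-1}\subset R_k$. Dually, $e_jL\subset L_{k-1}(\A_j)$ for
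all $j$. A partition is Cayley of order $1$ when the $e_j$ are affine functions.
This is the usual notion \cite[Definition 3.1]{DP17}, and we then just say
\emph{Cayley}. A Cayley partition is Cayley of every order.

Divide $\Q^n$ by the span of all differences of points lying in a common block.
Each $\A_j$ maps to a single point $\bar a_j$. We call
$\cC=(\bar a_1,\dots,\bar a_r)$ the \emph{base} of $\Pi$, and denote its dimension
by $m(\Pi)$. The affine functions on $\cC$ form the space
\[
R_\Pi=R_1\cap E_\Pi,\qquad\dim R_\Pi=m(\Pi)+1,
\]
and the closure of $T_{R_\Pi}/\K^*$ in $X_\A$ is the toric variety
$X_\cC\subset\bP(E_\Pi)=\bP^{r-1}$. Note that $\Pi$ is Cayley if and only if
$m(\Pi)=r-1$.

For $z\in L_{k-1}(\A)$ put
\[
F(z)=\sum_{a\in\A}z_a\,a^k\in\Sym^k\K^n .
\]
Such a vector $z$ lies in $L$ if and only if $F(z)=0$.

\subsection{The structure of the contact loci}

\begin{lemma}\label{lem:inverse}
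Let $S,U\subset\K^\A$ be subspaces with $\one\in S$. If $u^{-1}\in U$ for all $u$
in a dense subset of $S\cap\bG$, then $U$ contains the algebra generated by $S$.
\end{lemma}

\begin{proof}
By continuity, $u^{-1}\in U$ for all $u\in S\cap\bG$. Let $u\in S$ and
$v\in U^\perp$. The rational function $s\mapsto\langle(\one-su)^{-1},v\rangle$
vanishes identically, and its Taylor coefficients at $0$ are
$\langle u^i,v\rangle$. So $u^i\in U$ for all $i$. By polarization, these powers
span the algebra generated by $S$.
\end{proof}

The next proposition is the key step. Its starting point is the classical fact
that the tangent spaces of $X^{(k)}$ are orthogonal to the $(k-1)$-th osculating
spaces of $X$ (see \cite{P83} and \cite[\S1]{DDI13}). We pass to a larger torus
for which this remains true.

\begin{prop}\label{prop:key}
Let $U=\{u\in\K^\A: uR_{k-1}\subset R_k\}$. For general $y\in L$, the set $Z_U(y)$
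is a dense subset of the linear space $S_U(y)$. Moreover $E_{\Pi_U}\subset U$,
that is, $\Pi_U$ is Cayley of order $k$.
\end{prop}

\begin{proof}
The space $U$ is rational and contains $R_1$. For $y'\in L$, $u\in U$ and
$Q\in R_{k-1}$ we have $\langle Q,uy'\rangle=\langle uQ,y'\rangle=0$. Hence
$L+Uy'\subset R_{k-1}^\perp$.

Let $y\in L^\circ$ and $t\in Z_U(y)$. Multiplication by $t$ is a linear
automorphism preserving $Y$, so it maps the tangent space at $y$ to the tangent
space at $ty$. By Lemma~\ref{lem:generic}(a),
\[
tL\subset t(L+Uy)=L+Uty\subset R_{k-1}^\perp .
\]
This says that $tR_{k-1}\subset L^\perp=R_k$, so $t\in U$. Therefore
$Z_U(y)\subset S_U(y)$. The two have the same dimension by
Lemma~\ref{lem:generic}(b), which proves the first assertion.

Since $ty\in L^\circ$, we also have $t^{-1}\in Z_U(ty)\subset U$. The second
assertion now follows from Lemmas~\ref{lem:inverse} and~\ref{lem:generic}(c).
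\end{proof}

\begin{thm}\label{thm:contact}
Let $\A$ be $k$nap, with contact partition $\Pi$ of base $\cC$, and let $y\in L$ be
general.
\begin{enumerate}
\item[(a)] $\Pi$ is Cayley of order $k$, and its blocks are the fibres of
$\A\to\cC$.
\item[(b)] The contact variety is a component of the linear section of
$X_\cC\subset\bP^{r-1}$ defined by $\sum_j s_jF(e_jy)=0$.
\item[(c)] The contact variety is a linear space if and only if $\Pi$ is Cayley.
\item[(d)] If $\{\A\}$ is the only Cayley partition of order $k$, then the contact
locus is a single point.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be as in Proposition~\ref{prop:key}. From $S(y)\subset S_U(y)$ we get
$E_\Pi\subset E_{\Pi_U}\subset U$. The space $S(y)\subset R_\Pi$ separates the
blocks, so the points $\bar a_j$ are distinct. This proves (a). Item (d) follows
from $Z(y)\subset Z_U(y)\subset E_{\Pi_U}$.

By Lemma~\ref{lem:generic}, the tangent space of $Z(y)$ at any point $t$ lies in
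$tR_\Pi$. So the characters of $\bG$ that are trivial on $T_{R_\Pi}$ are locally
constant on $Z(y)$, and the component through $\one$ lies in $T_{R_\Pi}$. For
$s=\sum s_je_j$, item (a) shows that $sy\in L$ if and only if
$\sum s_jF(e_jy)=0$. This proves (b).

If $\Pi$ is Cayley, then $X_\cC=\bP^{r-1}$, and the contact variety is linear by
(b). Conversely, suppose that it is linear. Then it equals its tangent space
$\bP(S(y))$ at $\one$. A general $t\in S(y)$ then lies in $Z(y)$, and comparing
tangent spaces at $t$ gives $S(y)=tS(ty)$. Hence $t^{-1}\in S(ty)\subset R_1$, and
$E_\Pi\subset R_1$ by Lemma~\ref{lem:inverse}.
\end{proof}

\section{Combinatorial characterization of the $k$-th defect}\label{sec:formula}

We now compute the contribution of a partition to the defect and deduce
Theorem~\ref{thm:main}. In Theorem~\ref{thm:simple} we list cases in which the
formula simplifies.

\subsection{Invariants of a partition}

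Let $\Pi=\{\A_1,\dots,\A_r\}$ be Cayley of order $k$, with base $\cC$. The space
$\Phi_j=F(L_{k-1}(\A_j))$ is the $k$-th fundamental form of $X_{\A_j}$ at $\one$.
For $k=1$ it is the direction space of $\A_j$. Put
\[
W_j=\Phi_j\cap\sum_{i\ne j}\Phi_i,\qquad W=\sum_jW_j,\qquad q(\Pi)=\dim W .
\]
Thus $W$ is the smallest subspace modulo which the sum of the $\Phi_j$ becomes
direct.

The space $L$ consists of the sums $\sum z_j$ with $z_j\in L_{k-1}(\A_j)$ and
$\sum F(z_j)=0$. Hence $F(e_jL)=W_j$, and $F$ induces an isomorphism
$E_\Pi L/L\cong W$. In particular,
\begin{equation}\label{eq:q}
q(\Pi)=\sum_j\dim e_jL-c_k .
\end{equation}
Let $b_a$ be the restriction to $L$ of the coordinate $y\mapsto y_a$. These are
the row vectors of \cite[\S3]{DP17}, and $\dim e_jL$ is the rank of
$\{b_a:a\in\A_j\}$.

For $y\in L$ consider the map
\[
\phi_y\colon R_\Pi\to W,\qquad u\mapsto F(uy).
\]
Its kernel is $S(y)\cap E_\Pi$. So, for general $y$,
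\begin{equation}\label{eq:lower}
\delta_k\ \ge\ \dim\bigl(S(y)\cap E_\Pi\bigr)-1\ \ge\ m(\Pi)-q(\Pi).
\end{equation}

Let $M_\Pi$ be the matroid on $\{1,\dots,r\}$ defined by general vectors
$w_j\in W_j$. By Rado's theorem \cite{Ra42}, a set $J$ is independent in $M_\Pi$
if and only if $\dim\sum_{j\in I}W_j\ge|I|$ for all $I\subset J$.

A \emph{circuit decomposition} of a matroid $M$ is an ordered partition
$(J_1,\dots,J_s)$ of its ground set such that each $J_i$ is a circuit of the
contraction $M/(J_1\cup\dots\cup J_{i-1})$. Equivalently, the sets
$J_{i+1}\cup\dots\cup J_s$, for $0\le i\le s$, form a maximal flag of flats of the
dual matroid. Circuit decompositions exist if and only if $M$ has no coloops. They
are a matroid version of Esterov's iterated circuits \cite{Es10}.

\begin{definition}\label{def:kappa}
A partition $\Pi$ is \emph{admissible} if it is Cayley of order $k$ and $M_\Pi$
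has no coloops. In that case we put
\[
\kappa(\Pi)=\max\ \dim(\cC_{J_1}+\dots+\cC_{J_s}),
\]
where $\cC_J=\{\bar a_j:j\in J\}$, the sum is the Minkowski sum, and the maximum
runs over the circuit decompositions of $M_\Pi$.
\end{definition}

If $\Pi$ is admissible, each general $w_j$ lies in the span of the others. Varying
$w_j$ alone, we see that this span contains $W_j$. So $M_\Pi$ has rank $q(\Pi)$,
and $\sum_i(|J_i|-1)=q(\Pi)$ for every circuit decomposition. It follows that
\begin{equation}\label{eq:kq}
\kappa(\Pi)\le q(\Pi),\quad\text{with equality if $\Pi$ is Cayley.}
\end{equation}
The trivial partition is admissible, with $m=q=\kappa=0$.

\subsection{The defect formula}

\begin{thm}\label{thm:main}
Let $\A$ be a $k$nap configuration of dimension $n$. Then
\[
\dim X_\A^{(k)}=n+c_k-1-\delta_k,\qquad
\delta_k=\max_{\Pi\ \mathrm{admissible}}\bigl(m(\Pi)-\kappa(\Pi)\bigr).
\]
The contact partition is admissible, and an admissible partition attains the
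maximum if and only if it refines the contact partition. In particular, $X_\A$ is
$k$-defective if and only if $\A$ has an admissible partition with
$\kappa(\Pi)<m(\Pi)$.
\end{thm}

For $k=1$, the existence of a coarsest optimal partition is due to Furukawa and
Ito. We need three lemmas. The first restates the tropical dimension formula of
\cite{DFS07}; maxima of the same kind appear in \cite{CD22,CK26}.

\begin{lemma}\label{lem:trop}
Let $w_1,\dots,w_r$ be vectors whose matroid $M$ has no coloops, and let
$\Lambda\subset\K^r$ be their space of linear relations. Let $R\subset\K^r$ be the
space of affine functions on a family $\cC$ of $r$ rational points. For general
$\lambda\in\Lambda$,
\[
\dim(\Lambda+R\lambda)-\dim\Lambda=\max\ \dim(\cC_{J_1}+\dots+\cC_{J_s}),
\]
where the maximum runs over the circuit decompositions of $M$.
\end{lemma}

\begin{proof}
By generic smoothness, $\dim(\Lambda+R\lambda)$ is the dimension of
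$T_R\cdot\Lambda$. This equals the dimension of its tropicalization \cite{BG84}.
The tropicalization of a variety parametrized by monomials in linear forms is the
image of the Bergman fan of these forms under the exponent matrix
\cite[Theorem 3.1]{DFS07}. Here it is the sum of the real span of $R\cap\Q^r$ and
the Bergman fan of $\Lambda$.

The matroid of the coordinates on $\Lambda$ is dual to $M$. Its Bergman fan is the
union of the cones spanned by $\pm\one$ and the indicator vectors of a maximal
flag of flats \cite{AK06}. The linear spans of these cones are the spaces $E_J$ of
functions constant on each part of a circuit decomposition $J$ of $M$. Hence
$\dim(\Lambda+R\lambda)=\max_J\dim(R+E_J)$. Finally, $\dim E_J=\dim\Lambda$, and
$\dim R-\dim(R\cap E_J)$ is the dimension of $\cC_{J_1}+\dots+\cC_{J_s}$.
\end{proof}

\begin{lemma}\label{lem:rank}
If $\Pi$ is admissible and $y\in L$ is general, then $\phi_y$ has rank
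$\kappa(\Pi)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the dense open set of those $z\in E_\Pi L=\bigoplus e_jL$ for which
the vectors $F(e_jz)$ have matroid $M_\Pi$. It is stable under rescaling the
components $e_jz$ by nonzero scalars. As $M_\Pi$ has no coloops, the $F(e_jz)$
satisfy a linear relation with no zero coefficient. Hence $\Omega$ meets $L$.

Choose $y\in\Omega\cap L$ such that $\phi_y$ has the largest possible rank, and let
$\Lambda\subset E_\Pi$ be the space of relations among the $F(e_jy)$. Then
$\one\in\Lambda$ and $\Lambda y\subset L$. So $\phi_y$ has the same rank as
$\phi_{\lambda y}$ for general $\lambda\in\Lambda$. This rank is
$\dim(\Lambda+R_\Pi\lambda)-\dim\Lambda$, which is $\kappa(\Pi)$ by
Lemma~\ref{lem:trop}.
\end{proof}

\begin{lemma}\label{lem:adm}
The contact partition $\Pi$ is admissible.
\end{lemma}

\begin{proof}
It is Cayley of order $k$ by Theorem~\ref{thm:contact}. Write $E=E_\Pi$. The maps
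$\psi_z\colon E\to W$, $u\mapsto F(uz)$, depend linearly on $z\in L$. Let $y\in L$
be general. Then $\psi_z(\Ker\psi_y)\subset\im\psi_y$ for all $z\in L$, since
otherwise $\psi_{y+sz}$ would have larger rank than $\psi_y$ for general $s\in\K$.
As $S(y)\subset\Ker\psi_y$, we get $S(y)L\subset L+Ey$.

Therefore $L+Ey$ is stable under multiplication by $S(y)$, and hence by the
algebra $E$ that $S(y)$ generates. So $L+Ey=EL$. This means that the
multiplication map $T_E\times L\to EL$ has surjective differential at $(\one,y)$,
so it is dominant. Thus the components of a general $z\in EL$ can be rescaled by
nonzero scalars so that their sum lies in $L$. The $F(e_jz)$ then satisfy a
relation with no zero coefficient, and $M_\Pi$ has no coloops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be admissible and $y\in L$ general. By Lemma~\ref{lem:rank},
\[
m(\Pi)-\kappa(\Pi)=\dim\bigl(S(y)\cap E_\Pi\bigr)-1 .
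\]
By \eqref{eq:delta} this is at most $\delta_k$, with equality if and only if
$S(y)\subset E_\Pi$. The latter holds exactly when $\Pi$ refines the contact
partition, which is admissible by Lemma~\ref{lem:adm}.
\end{proof}

\subsection{Cases in which the formula simplifies}

The literal analogue of the Furukawa--Ito formula is
\begin{equation}\label{eq:FI}
\delta_k=\max\{\,m(\Pi)-q(\Pi):\ \Pi\text{ is Cayley of order }k\,\}.
\end{equation}
By \eqref{eq:lower} and Theorem~\ref{thm:main}, it holds whenever $\kappa=q$ for
the contact partition.

\begin{lemma}\label{lem:small}
Assume $\delta_k>0$, and let $m,q,\kappa$ be the invariants of the contact
partition $\Pi$.
\begin{enumerate}
\item[(a)] If $\kappa\le1$, then $q=\kappa$.
\item[(b)] Either $m\le n-2$, or $\Pi$ is a Cayley partition into $n$ blocks that
lie on parallel lines and have at least $k+1$ points each. In the second case
$m=n-1$ and $q=\kappa=1$.
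\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\phi_z$ with $z\in L$ form a linear space of maps of rank at most one. So
the nonzero ones have a common kernel or a common image. Let $y\in L$ be general.
If there is a common kernel, or if all $\phi_z$ vanish, then $S(y)L\subset L$.
Hence $E_\Pi L=L$ and $q=\kappa=0$. If there is a common image, then
$R_\Pi L\subset\Theta$, where $\Theta=L+R_\Pi y$. Since $S(y)\subset R_\Pi$ and
$S(y)y\subset L$, we get $S(y)\Theta\subset R_\Pi L\subset\Theta$. Hence
$\Theta=E_\Pi L$ and $q=\dim\Theta/L=\kappa$.

(b) Each block supports the nonzero vector $e_jy\in L_{k-1}(\A_j)$. Any $k$ or
fewer points impose independent conditions on polynomials of degree at most $k-1$,
so $|\A_j|\ge k+1$. In particular $m\le n-1$.

Suppose $m=n-1$. Then the blocks lie on lines with a common direction $v$. Choose
coordinates $(x,x')$ such that $x'\in\Q^{n-1}$ is constant on these lines. Let $Q$
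be a polynomial of degree at most $k$ that equals $e_jx^{k-1}$ on $\A$. Each line
contains at least $k+1$ points of $\A$, so $Q$ restricts to $x^{k-1}$ on the $j$-th
line and to $0$ on the others. The coefficient of $x^{k-1}$ in $Q$ is therefore an
affine function of $x'$ equal to $e_j$. So $\Pi$ is Cayley, and $r=n$. Finally,
$r\ge2$ and $\Phi_j=\K v^k$ for all $j$, so $q=\kappa=1$.
\end{proof}

Let $\gr\A=\bigoplus_{i\ge0}R_i/R_{i-1}$, where $R_{-1}=0$. This graded algebra is
generated in degree one, and its socle is the annihilator of its degree one part.

\begin{thm}\label{thm:simple}
Let $\A$ be $k$nap. Formula \eqref{eq:FI} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $k=1$, or more generally $\gr\A$ has no socle in degrees $2,\dots,k$;
\item[(ii)] $\dim X_\A^{(k)}=n$;
\item[(iii)] $\delta_k\ge n-3$, or $n\le4$.
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)} the contact partition is Cayley.
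\end{thm}

\begin{proof}
(i) We claim that the space $U$ of Proposition~\ref{prop:key} equals $R_1$.
Otherwise, as $U\subset R_k$, there is $u\in U$ lying in $R_i\setminus R_{i-1}$
for some $2\le i\le k$. Since $uR_{k+1-i}\subset R_k$, the class of $u$ in $\gr\A$
has no nonzero multiple of degree $k+1$. A nonzero homogeneous multiple of largest
degree is then a socle element of degree between $2$ and $k$, a contradiction. So
the contact partition is Cayley, and \eqref{eq:kq} applies.

(ii) By \eqref{eq:delta} we have $\dim Z(y)=\dim S(y)=c_k$. So $Z(y)$ is dense in
$y^{-1}L$, and the contact variety is linear. Apply Theorem~\ref{thm:contact}(c)
and \eqref{eq:kq}.

(iii) If $\delta_k=0$, the trivial partition attains the maximum. Otherwise
$\delta_k\ge n-3$ under either hypothesis. If the contact partition has
$m\le n-2$, then $\kappa=m-\delta_k\le1$. So $\kappa=q$ in both cases of
Lemma~\ref{lem:small}(b).
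\end{proof}

\begin{remark}
For $k=1$, case (i) is the Furukawa--Ito formula for configurations that are not
pyramids.

Case (ii) gives \cite[Theorem 3.4]{DP17}. Let $\Gamma$ be the partition of $\A$
according to the lines spanned by the vectors $b_a$. If $\dim X_\A^{(k)}=n$, then
$S(y)=y^{-1}L$, and this space separates $a$ from $a'$ exactly when $b_a$ and
$b_{a'}$ are not proportional. So $\Gamma$ is the contact partition, and it is
Cayley. Conversely, if $\Gamma$ is Cayley with $r$ blocks, then \eqref{eq:q} and
\eqref{eq:lower} give $\delta_k\ge(r-1)-(r-c_k)=c_k-1$, so
$\dim X_\A^{(k)}=n$.
\end{remark}

\section{Defective toric varieties of small dimension}\label{sec:small}

We first settle surfaces and threefolds. We then give two families of examples,
which show that the selfdual case and the case $k=1$ do not extend in the obvious
way.

\subsection{The largest defect}

\begin{thm}\label{thm:bound}
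Let $\A$ be $k$nap of dimension $n\ge2$. Then $\delta_k\le n-2$. For $n\ge3$,
equality holds if and only if one of the following is true:
\begin{enumerate}
\item[(1)] $\A$ has a Cayley partition into $n$ blocks that lie on parallel lines
and have at least $k+1$ points each;
\item[(2)] the fibres $\A_j$ of some surjective linear map $\Q^n\to\Q^{n-2}$
satisfy $L=\bigoplus_jL_k(\A_j)$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\delta_k>0$. For the contact partition we have $\delta_k=m-\kappa$.
By Lemma~\ref{lem:small}(b), either (1) holds and $\delta_k=n-2$, or
$\delta_k\le m\le n-2$. Equality in the second case forces $m=n-2$ and $\kappa=0$.
Then $q=0$ by Lemma~\ref{lem:small}(a), and (2) holds.

Conversely, the partition in (1) has $m=n-1$ and $q=1$. The partition in (2) is
Cayley of order $k$, with $m\ge n-2$ and $q=0$. In both cases \eqref{eq:lower}
gives $\delta_k\ge n-2$.
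\end{proof}

Thus no $k$nap toric surface is $k$-defective, and (1) and (2) describe all $k$nap
defective threefolds. For a $k$-selfdual toric variety of dimension $n\ge2$ we get
$c_k\le n-1$. This improves the bound $c_k\le n$ of \cite[\S3]{DP17}, and it is
attained by balanced scrolls \cite[Example 5.9]{DP17}.

In the examples we identify $y\in\K^\A$ with the Laurent polynomial
$f=\sum y_at^a$. Then $y\in L_i(\A)$ if and only if $f$ has multiplicity greater
than $i$ at $t=(1,\dots,1)$. By the \emph{term of degree $i$} of $f$ we mean that
of the series $f(e^x)$, namely $\frac1{i!}\sum y_aa^i$.

\subsection{Smooth complete threefolds that are not Cayley}

\begin{prop}\label{prop:three}
Let $d\ge2$, $k=2d+1$, and
\[
\A=\{(\alpha,\beta,\gamma)\in\Z^3:\ 0\le\gamma\le d,\ \
0\le\alpha\le1+2\gamma,\ \ 0\le\beta\le1+2(d-\gamma)\}.
\]
Then $X_\A$ is smooth, $\A$ is $k$nap, $\delta_k=1$ and $\dim X_\A^{(k)}=d+2$. The
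contact variety is a rational normal curve of degree $d$, and $\A$ has no
nontrivial Cayley partition.
\end{prop}

\begin{proof}
The set $\A$ consists of all lattice points of a lattice polytope. At each vertex
three facets meet and their normals form a lattice basis, so $X_\A$ is smooth.

A polynomial supported on $\A$ can be written uniquely as
$f=\sum(t_1-1)^i(t_2-1)^jg_{ij}(t_3)$, where the exponents $\gamma$ of $g_{ij}$
satisfy $(i-1)/2\le\gamma\le d-(j-1)/2$. This interval has length $(k+1-i-j)/2$,
which therefore bounds the order at $1$ of a nonzero $g_{ij}$. The multiplicity of
$f$ is the least value of $i+j+\operatorname{ord}_1g_{ij}$. It exceeds $k$ if and
only if $i+j=k+1$ for all nonzero $g_{ij}$. So $L$ has the basis
\[
t_3^\gamma\,(t_1-1)^{1+2\gamma}(t_2-1)^{1+2(d-\gamma)},\qquad0\le\gamma\le d .
\]
Hence $\A$ is $k$nap, $c_k=d+1$, and we are in case (2) of
Theorem~\ref{thm:bound}. The contact variety is the curve $t_1=t_2=1$.

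Finally, $\A$ contains three collinear points in each coordinate direction. So an
affine function that takes only the values $0$ and $1$ on $\A$ is constant.
\end{proof}

For $d=2$ this is a smooth threefold in $\bP^{39}$ whose fifth dual has dimension
$4$.

\subsection{Fivefolds over the octahedron}

The next examples have $\dim X_\A^{(k)}=n+1$ and $\delta_k=n-4$. Thus conditions
(ii) and (iii) of Theorem~\ref{thm:simple} are sharp.

\begin{prop}\label{prop:five}
For every $k\ge2$ there is a $k$nap configuration of dimension $5$ with $c_k=3$ and
$\delta_k=1$, for which the right hand side of \eqref{eq:FI} is $0$.
\end{prop}

\begin{proof}
For $u\in\Z^2$ put $g_u=(t^u-1)^k$. Define six Laurent polynomials $f_{ij}$,
$1\le i<j\le4$, as follows. If $k\ge3$, take pairwise nonparallel $u,v,w\in\Z^2$
and put
\[
\begin{array}{lll}
f_{12}=g_u,&f_{13}=-g_v,&f_{14}=g_v-g_u,\\
f_{34}=g_w-g_v,&f_{24}=g_u-g_w,&f_{23}=g_w.
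\end{array}
\]
If $k=2$, put
\[
\begin{array}{lll}
f_{12}=g_{(1,2)},&f_{13}=-g_{(1,-2)},&f_{14}=g_{(1,-2)}-g_{(1,2)},\\
f_{34}=-g_{(2,-1)},&f_{24}=g_{(2,1)},&f_{23}=g_{(1,2)}-g_{(2,1)}.
\end{array}
\]
Let $F_{ij}=-F_{ji}$ be the term of degree $k$ of $f_{ij}$. In both cases these
forms span a space of dimension $3$, and $\sum_{j\ne i}F_{ij}=0$ for each $i$. So
the space of linear relations among the $F_{ij}$ with $i<j$ is
\[
\Lambda=\{(p_i-p_j)_{i<j}:p\in\K^4\}.
\]

Let $\B_{ij}$ be the support of $f_{ij}$. For nonparallel $u,v$, a polynomial with
exponents in the support of $g_u-g_v$ has no constant monomial. It is a
combination of $1$, $(t^u-1)^l$ and $(t^v-1)^l$ for $1\le l\le k$, and the leading
terms $1,u^l,v^l$ of these are linearly independent. If its multiplicity is at
least $k$, it is therefore a multiple of $g_u-g_v$. If its multiplicity is at least
$k-1$, its term of degree $k-1$ lies in the span of $u^{k-1}$ and $v^{k-1}$. The
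same statements hold for the support of $g_u$, with $g_u$ and $u^{k-1}$ alone.

Let $\epsilon_1,\dots,\epsilon_4$ be the standard basis of $\Z^4$, and put
\[
\A=\bigcup_{i<j}\{\epsilon_i+\epsilon_j\}\times\B_{ij}\subset\Z^4\times\Z^2 .
\]
This configuration has dimension $5$. The displayed partition $\Pi$ has six
blocks, and its base is an octahedron.

We compute $L$. Let $0\ne\sum s_is_jh_{ij}(t)\in L$, let $\nu$ be the least
multiplicity of the $h_{ij}$, and let $H_{ij}$ be their terms of degree $\nu$.
Then $\sum P(\epsilon_i+\epsilon_j)H_{ij}=0$ for every polynomial
$P(x_1,\dots,x_4)$ of degree at most $k-\nu$. If $\nu\le k-2$, the choices
$P=x_ix_j$ show that all $H_{ij}$ vanish, which is absurd. Suppose $\nu=k-1$. Then
$P=x_1+x_2-x_3-x_4$ and its permutations give
\[
H_{12}=H_{34},\qquad H_{13}=H_{24},\qquad H_{14}=H_{23}.
\]
In each of the first two equations, the two sides lie in subspaces that meet only
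in $0$. For $k\ge3$ this is because $u^{k-1},v^{k-1},w^{k-1}$ are independent, and
for $k=2$ the subspaces are distinct lines. Taking $P=1$ then gives $2H_{14}=0$,
again absurd. Hence $\nu\ge k$, and
\begin{equation}\label{eq:five}
L=\Bigl\{\sum_{i<j}\lambda_{ij}\,s_is_jf_{ij}(t):\lambda\in\Lambda\Bigr\}.
\end{equation}

From now on we use only \eqref{eq:five} and the base of $\Pi$. Clearly $\A$ is
$k$nap and $c_k=3$. Let $y\in L$ be given by $\lambda_{ij}=p_i-p_j$ with $p$
general. Then $S(y)\subset y^{-1}L\subset E_\Pi$. The affine function
$\sum p_ix_i$ separates the six blocks, and it lies in $S(y)$ because
\[
(p_i+p_j)(p_i-p_j)=p_i^2-p_j^2 .
\]
So $\Pi$ is the contact partition and $\delta_k\ge1$. Since $\Pi$ is not Cayley,
Theorem~\ref{thm:simple}(ii) excludes $\delta_k=2$. Thus $\delta_k=1$.

Suppose that some $\Pi'$ in \eqref{eq:FI}, with $r'$ blocks, has
$m(\Pi')-q(\Pi')\ge1$. By \eqref{eq:lower} we get $S(y)\subset E_{\Pi'}$, so $\Pi'$
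refines $\Pi$. Then $m(\Pi')\le m(\Pi)+r'-6=r'-3$, while $q(\Pi')=r'-3$ by
\eqref{eq:q}. This is a contradiction.
\end{proof}

Geometrically, the defect comes from the Pl\"ucker relation among the six products
$s_is_j(p_i-p_j)$.

\section{General constructions of higher defective toric varieties}
\label{sec:general}

For $k=1$ the base of an admissible partition is a simplex. We now show that for
each $k\ge2$ the base is subject to no restriction, and that the matroid can be
prescribed independently of it.

\begin{thm}\label{thm:universal}
Let $k\ge2$. Let $\cC=(\bar a_1,\dots,\bar a_r)$ be any family of lattice points,
and let $\Lambda\subset\K^r$ be any rational subspace that lies in no coordinate
hyperplane. There are a $k$nap configuration $\A$, an admissible partition $\Pi$
with base $\cC$, and a vector $z\in\bG$, such that
\[
L=\Bigl\{\sum_j\lambda_je_jz:\lambda\in\Lambda\Bigr\}.
\]
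The matroid $M_\Pi$ is that of $r$ vectors whose space of relations is $\Lambda$,
and $\Pi$ attains the maximum in Theorem~\ref{thm:main}. The general contact
variety is the component through $\one$ of $X_\cC\cap\bP(\lambda^{-1}\Lambda)$,
with $\lambda\in\Lambda$ general.
\end{thm}

The proof uses an operation that forces two coordinates of $L$ to have a
prescribed ratio.

\begin{lemma}\label{lem:parabola}
Let $k\ge2$, and let $\A$ be any configuration of dimension $n$ with a partition
$\Pi$. Let $z\in\Q^\A$ have no zero coordinate, and let $a\ne a'$ lie in the same
block. One can replace $a,a'$ in that block by $2k$ new points, carrying nonzero
rational weights $w_2,\dots,w_{2k+1}$, so that the resulting configuration $\A'$
has the following properties.
\begin{enumerate}
\item[(a)] $\dim\A'=n+1$, and the base of the partition is unchanged.
\item[(b)] Let $y\in\K^\A$ satisfy $(y_a,y_{a'})=\theta(z_a,z_{a'})$. Define
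$y'\in\K^{\A'}$ to be $y$ on the remaining old points and $\theta w_i$ on the new
ones. For $l\le k$, we have $y'\in L_l(\A')$ if and only if $y\in L_l(\A)$.
\item[(c)] Every vector of $L_k(\A')$ is of the form $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place $\A$ in the hyperplane $x_{n+1}=0$ of $\Q^{n+1}$, and consider the parabola
\[
\gamma(\tau)=\bigl((1-\tau)a+\tau a',\ \tau(1-\tau)\bigr).
\]
Take distinct rational numbers $\tau_0=0,\tau_1=1,\tau_2,\dots,\tau_{2k+1}$, and
put $w_i=\eta\prod_{l\ne i}(\tau_i-\tau_l)^{-1}$ with $\eta\in\Q^*$. By Lagrange
interpolation, $\sum_iw_iP(\tau_i)=0$ whenever $\deg P\le2k$. The ratio
$w_0/w_1=-\prod_{l\ge2}(1-\tau_l^{-1})$ can be given any nonzero rational value.
So we may assume that $w_0=-z_a$ and $w_1=-z_{a'}$. The new points are
$\gamma(\tau_2),\dots,\gamma(\tau_{2k+1})$.

There are at least three new points, so they affinely span the plane of the
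parabola. This plane contains $a$, $a'$ and the new coordinate direction, which
gives (a). For every polynomial $Q$ of degree at most $k$ on $\Q^{n+1}$ we have
\[
\sum_{i\ge2}w_iQ(\gamma(\tau_i))=z_aQ(a)+z_{a'}Q(a'),
\]
which gives (b).

The polynomials $x_{n+1}Q$ with $\deg Q\le k-1$ vanish at the old points. On the
parabola they give all products $\tau(1-\tau)P(\tau)$ with $\deg P\le2k-2$. So they
impose $2k-1$ independent conditions on the $2k$ new coordinates of a vector of
$L_k(\A')$. The vector $(w_i)_{i\ge2}$ satisfies these conditions, and (c)
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write $\Lambda$ as the kernel of a rational $q\times r$ matrix $(\mu_{ij})$ of rank
$q$. Put
\[
f_j=t_0^{\,j(k+2)}\Bigl((t_0-1)^{k+1}+\sum_{i=1}^q\mu_{ij}(t_i-1)^k\Bigr).
\]
The supports $\B_j\subset\Z^{q+1}$ of the $f_j$ are disjoint. Let $\A$ be the union
of the blocks $\{\bar a_j\}\times\B_j$, and let $z$ be given on the $j$-th block by
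the coefficients of $f_j$. Since $k\ge2$ and $(\mu_{ij})$ has no zero row, the
differences within blocks span $0\times\Q^{q+1}$. Each $f_j$ has multiplicity at
least $k$, and its term of degree $k$ is $\sum_i\mu_{ij}x_i^k$. Therefore
\begin{equation}\label{eq:inv}
\text{the base is }\cC,\qquad e_jz\in L_{k-1}(\A),\qquad
\sum_j\lambda_je_jz\in L\iff\lambda\in\Lambda .
\end{equation}

Call two points $a,a'$ of the same block \emph{tied} if $y_a/z_a=y_{a'}/z_{a'}$
for all $y\in L$. This is an equivalence relation. If some block contains two
points that are not tied, apply Lemma~\ref{lem:parabola} to them and replace
$(\A,z)$ by $(\A',z')$. By (a) and (b), the properties \eqref{eq:inv} persist. By
(b) and (c), old points that were tied remain tied. The new points are tied to
each other, and to every remaining point that was tied to $a$ or to $a'$. So the
number of equivalence classes drops.

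After finitely many steps each block is a single class. Then $L\subset E_\Pi z$,
and $L=\Lambda z$ by \eqref{eq:inv}. Hence $\A$ is $k$nap and $\Pi$ is Cayley of
order $k$. We have $W_j=\K F(e_jz)$, and the space of relations among the
$F(e_jz)$ is $\Lambda$. This identifies $M_\Pi$ and shows that it has no coloops.

For general $y=\lambda z$, both $S(y)$ and $Z(y)$ lie in
$y^{-1}L=\lambda^{-1}\Lambda\subset E_\Pi$. So $\Pi$ refines the contact
partition. Since $T_{R_\Pi}$ is the identity component of $T_{R_1}\cap E_\Pi$, the
description of the contact variety follows.
\end{proof}

\begin{cor}
Let $k,m\ge2$ and $d\ge1$. There is a $k$nap configuration whose general contact
variety is isomorphic to a general hypersurface of degree $d$ in $\bP^m$.
\end{cor}

\begin{proof}
Let $\cC$ be the set of exponents of the monomials of degree $d$ in $m+1$
variables, and let $\Lambda=\{\sum\lambda_j=0\}$. The contact variety is the
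Veronese image of the hypersurface $\sum\lambda_js^{\bar a_j}=0$, which is general
among those through $(1:\dots:1)$.
\end{proof}

\begin{cor}
Let $k\ge2$. Formula \eqref{eq:FI} holds for all $k$nap configurations of
dimension $n$ if and only if $n\le4$.
\end{cor}

\begin{proof}
For $n\le4$ this is Theorem~\ref{thm:simple}(iii). For $n\ge5$, start from the
configuration of Proposition~\ref{prop:five}, with $z$ the coefficient vector of
$\sum s_is_jf_{ij}$, and apply Lemma~\ref{lem:parabola} exactly $n-5$ times. The
result has dimension $n$, the same base, and $L=\Lambda z$. The argument following
\eqref{eq:five} applies to it unchanged.
\end{proof}

\end{document}
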